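\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{cly}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Op}{\mathfrak{Op}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\loss}{loss}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\del}{\partial}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
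\newcommand{\jb}[1]{\langle#1\rangle}

\title{\textbf{The Kunze--Stein phenomenon and global Weyl quantization on Cartan--Hadamard manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a Cartan--Hadamard manifold of bounded geometry and $J(x,y)$ the Jacobian of its exponential map. We prove that the operator with kernel $J^{-1/2}$, truncated at distance $r$, has norm at most $\exp(Cr^\ka)$ on $L^2(M)$, where $\ka<1$ depends only on the dimension. On symmetric spaces, an estimate of this kind is the radial Kunze--Stein phenomenon of Harish-Chandra and Herz. Here there is no group action and no pinching hypothesis. The factor $J^{-1/2}$ is the one that makes the geodesic Weyl quantization unitary. We deduce that this quantization, taken without any cut-off, sends symbols of order zero which are Gevrey in the covariable to $L^2$-bounded operators, and that these operators belong to an isometry invariant pseudodifferential calculus. In pinched negative curvature the Gevrey condition is not needed. When the Ricci curvature is uniformly negative, we find the exact threshold on the power of $J$ for $L^p$-continuity.
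\end{abstract}

\tableofcontents

\section{Introduction}

A connection on a manifold makes it possible to attach to a pseudodifferential operator a complete symbol that does not depend on coordinates. This idea goes back to Bokobza-Haggiag \cite{Bokobza} and Widom \cite{Widom}, and it was extended to the $\la$-quantizations by Safarov \cite{Safarov}. In these works the kernel is cut off near the diagonal, where two points are joined by a preferred geodesic. On a Cartan--Hadamard manifold such a cut-off is not needed to write the formulas, and symbols correspond to kernels exactly. The behaviour of the operator then depends on the geometry at infinity.

Levy \cite{Levy} built a global calculus of this type on manifolds with linearization, with Cartan--Hadamard manifolds as the motivating case. He required a polynomial control of the linearization in a normal chart, obtained $L^2$-continuity under a further hypothesis $(H_V)$ which reduces the operators to those of $\R^n$, and asked what happens without it. The geodesic linearization is already outside this framework on the hyperbolic plane (section \ref{sec:H}). Derezi\'nski, Latosi\'nski and Siemssen \cite{DLS} showed that the geodesic Weyl quantization is unitary from $L^2(T^*M)$ onto the Hilbert--Schmidt operators when it is normalized by the square root of the Van Vleck--Morette determinant $J^{-1}$, where $J(x,y)$ is the Jacobian of $\exp_x$ at $\exp_x^{-1}y$. These quantizations belong to a family considered by Fulling \cite{Fulling}, with kernels
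\begin{equation}\label{eq:op}
\Op_{\la,\nu}(a)(x,y)=J(x,y)^{-\nu}\int_{T_z^*M}e^{2\pi i\langle\theta,\xi\rangle}a(z,\theta)\,d\theta ,
\end{equation}
where $x=\exp_z(\la\xi)$ and $y=\exp_z(-(1-\la)\xi)$. Levy's normalization is $\nu=1$, and the unitary one is $\nu=\frac12$.

For $\nu=1$ the factor $J^{-1}$ compensates the volume growth, and the Schur test handles the part of the kernel that lies far from the diagonal. For $\nu=\frac12$ this part is square integrable in each variable, but in general not integrable. On a symmetric space it is nevertheless a bounded operator. This follows from Herz's formula \cite{Herz} for the norm of a positive radial convolution and from Harish-Chandra's estimate \cite{HC} of the basic spherical function, which is $J^{-1/2}$ up to a polynomial factor. It is the radial form of the Kunze--Stein phenomenon \cite{KS,Cowling}. Results of the same kind are known on harmonic manifolds of purely exponential growth (Biswas, Knieper and Peyerimhoff \cite{BKP}), and for convex cocompact groups in negative curvature (Boyer and Mayeda \cite{BM}). Recently Ma, Tiwari and Yu \cite{MTY} proved a subexponential bound for convolution operators on groups acting properly and cocompactly on CAT(0) spaces of finite asymptotic Assouad--Nagata dimension. All these results use a radial structure or a large group of isometries.

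The aim of this paper is to show that the phenomenon needs neither. Our main result, Theorem \ref{thm:main}, states that on \emph{every} Cartan--Hadamard manifold of bounded geometry
\begin{equation}\label{eq:main}
\norm{J^{-1/2}\,1_{d\le r}}_{L^2(M)\to L^2(M)}\le \exp(Cr^{\ka}),\qquad r\ge1,
\end{equation}
where $d$ is the distance and $\ka<1$ depends only on the dimension. In the special case where $M$ has a compact quotient and finite Assouad--Nagata dimension, the weaker bound $\exp\big(Cr\sqrt{\log\log r/\log r}\big)$ can be deduced from \cite{MTY}. We know of no earlier subexponential bound in the general case.

The plan is the following. In section 2 we show that $J$ is supermultiplicative along geodesics and that the derivatives of $\log J$ grow polynomially with the distance. In section 3 we use the heat kernel at a polynomially small time to bound $J^{-1/2}$ on the pairs of points whose distance is almost preserved by a given $1$-Lipschitz map into $\R^n$.

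Section 4 contains the geometric part of the proof. We construct a random, piecewise $1$-Lipschitz map into $\R^n$ (up to a small additive error) that almost preserves the length of most segments of any given long geodesic (Proposition \ref{prop:flat}). The construction takes at most $n$ steps, and each step produces one more almost parallel direction. The estimate \eqref{eq:main} is then proved in section 5.

In section 6 we return to quantization. Set $\nu_p:=\max\{1/p,1-1/p\}$ for $1<p<\infty$. By Theorem \ref{thm:Lp}, $\Op_{\la,\nu}(a)$ is bounded on $L^p(M)$ if $\nu\ge\nu_p$ and $a$ is a symbol of order zero which is Gevrey of order $s<1/\ka$ in $\theta$. This covers the unitary Weyl quantization on $L^2(M)$. In pinched negative curvature all smooth symbols are allowed. If $\Ric\le-b^2<0$, continuity holds for all smooth symbols when $\nu>\nu_p$ and fails when $\nu<\nu_p$. Our symbols are controlled by covariant derivatives, rather than in a normal chart as in \cite{Levy}, so that the resulting calculus (Theorem \ref{thm:calc}) is invariant under isometries. Section 7 gives examples, including spherical means and discrete groups.

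\section{The Jacobian of the exponential map}

\subsection{Definitions and notations}

\begin{assum}
Throughout, $M$ is a complete simply connected Riemannian manifold of dimension $n\ge2$ and nonpositive sectional curvature. The curvature tensor $\Rm$ and all its covariant derivatives are bounded. We rescale the metric so that the sectional curvature lies in $[-1,0]$.
\end{assum}

The letters $C,c$ denote positive constants that may change from line to line. In sections 2 to 5 they depend only on $M$. We write $\jb{r}:=(1+r^2)^{1/2}$, $d_x:=d(x,\cdot)$ and $\Log_x:=\exp_x^{-1}$, and $\ga_{xy}:[0,1]\to M$ is the geodesic from $x$ to $y$. We identify a kernel, or a matrix, with the operator it defines. For an operator, $\norm{\cdot}$ is the norm on $L^2$ or $\ell^2$. The function $J$ is defined by $dy=J(x,y)\,d\xi$ for $y=\exp_x\xi$.

We shall use the following consequences of the comparison theorems. The map $\Log_x$ is $1$-Lipschitz, and $\exp_x$ is $2$-Lipschitz on the ball of radius $2$. We have $1\le J\le e^{(n-1)d}$. On the orthogonal complement of $\nabla d_x$ we have $1/d_x\le\Hess d_x\le\coth d_x$. Finally, if $w$ is the midpoint of $x$ and $y$, then for any point $o$,
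\begin{equation}\label{eq:CN}
d(w,o)^2\le\tfrac12d(x,o)^2+\tfrac12d(y,o)^2-\tfrac14d(x,y)^2 .
\end{equation}

\begin{lem}\label{lem:J}
(i) $J(x,y)=J(y,x)$.

\noindent(ii) If $y$ lies on the segment from $x$ to $z$, then $J(x,z)\ge J(x,y)J(y,z)$.

\noindent(iii) If $\Ric\le-b^2$ with $b>0$, then $J\ge d^{1-n}e^{b(d-1)}$ for $d\ge1$.
\end{lem}

\begin{proof}
$(i,ii)$ Parametrize the segment by $[0,r]$, with $y$ at $u\in\,]0,r[$. In a parallel normal frame let $Y,Z$ be the matrix Jacobi fields with $Y(0)=0$, $Y'(0)=I$, $Z(r)=0$, $Z'(r)=-I$. The Wronskian ${}^tZ\,Y'-{}^tZ'\,Y$ is constant. Its values at $r$, $0$ and $u$ give
$$
Y(r)={}^tZ(0)={}^tZ(u)\,(\Hess d_x+\Hess d_z)_y\,Y(u).
$$
We take determinants. The first equality gives $(i)$. The second gives $(ii)$, since the sum of the Hessians is at least $r/(u(r-u))$.

\noindent$(iii)$ Along a ray from $x$, the function $H:=\Delta d_x$ is the logarithmic derivative of $d^{n-1}J$. Since $\Hess d_x\ge0$, the Riccati equation gives $H'\ge b^2-H^2$. As $H(0^+)=+\infty$, we get $H\ge b$.
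\end{proof}

\subsection{Polynomial control of derivatives}

A geodesic may depend exponentially on its initial velocity. Its dependence on its two endpoints is only polynomial.

\begin{lem}\label{lem:poly}
For each $k\in\N$ there are $C_k>0$, and $N_k$ depending only on $k$, with the following properties.

\noindent(i) Let $\sg\mapsto(x(\sg),y(\sg))$ be a unit speed geodesic of $M\times M$. Set $\Gamma(\sg,t):=\ga_{x(\sg)y(\sg)}(t)$, $V:=\del_t\Gamma$ and $Y:=\del_\sg\Gamma$. Then, for $0\le t\le1$,
$$
|D_\sg^kY|+|D_\sg^kV|\le C_k\jb{d(x(\sg),y(\sg))}^{N_k}.
$$

\noindent(ii) On $M\times M$ we have $|\nabla^k(d^2)|+|\nabla^k\log J|\le C_k\jb{d}^{N_k}$.
\end{lem}

\begin{proof}
$(i)$ Suppose that a field $Z$ along $\ga_{xy}$ satisfies $D_t^2Z+\Rm(Z,V)V=W$. The curvature is nonpositive, so $\del_t^2(|Z|^2+\eps)^{1/2}\ge-|W|$ for any $\eps>0$. Hence $\sup|Z|\le|Z(0)|+|Z(1)|+\sup|W|$. The equation then bounds $D_t^2Z$, and Taylor's formula bounds $D_tZ$:
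\begin{equation}\label{eq:jac}
\sup|Z|+\sup|D_tZ|\le C\jb{d}^2\big(|Z(0)|+|Z(1)|+\sup|W|\big).
\end{equation}
Let $Y_k:=D_\sg^kY$. We differentiate the Jacobi equation of $Y$ with the rules $D_\sg V=D_tY$ and $[D_\sg,D_t]=\Rm(Y,V)$. By induction, $D_t^2Y_k+\Rm(Y_k,V)V$ is a universal sum of contractions of the tensors $\nabla^j\Rm$ with $V$ and with the fields $Y_i$, $D_tY_i$, $i<k$. At $t=0$ and $t=1$ we have $|Y_0|\le1$, and $Y_k=0$ for $k\ge1$. Thus \eqref{eq:jac} bounds $Y_k$ and $D_tY_k$ polynomially, by induction on $k$. The same rules express $D_\sg^kV$ through these fields.

\noindent$(ii)$ By polarization and the Ricci identities, it is enough to estimate derivatives along unit speed geodesics of $M\times M$. For $d^2=|V|^2$ this follows from $(i)$. Hence $h(x,y):=\frac12\Delta_y(d^2)-n$ also has polynomially bounded derivatives. We have $h(x,\ga_{xy}(t))=t\,\del_t\log J(x,\ga_{xy}(t))$, and an integration by parts gives
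$$
\log J(x,y)=\int_0^1\log(1/t)\,\big\langle\nabla_yh(x,\ga_{xy}(t)),\ga_{xy}'(t)\big\rangle\,dt .
$$
We differentiate under the integral and apply $(i)$.
\end{proof}

We now fix an integer $N\ge2$, independent of $M$, such that for all large $T$,
\begin{equation}\label{eq:N}
|\nabla\log J|+|J^{1/2}\Delta_yJ^{-1/2}|\le T^{N-1}\qquad\text{when } d\le5T .
\end{equation}
From now on $T$ is a large parameter and
$$
\delta:=T^{-N}.
$$
It follows from \eqref{eq:N} that
\begin{equation}\label{eq:stable}
\tfrac12\le J(x',y')/J(x,y)\le2\qquad\text{if } d(x,y)\le2T,\ \ d(x,x')\le\delta,\ \ d(y,y')\le\delta .
\end{equation}

We also record two facts about a $\mu$-separated set $Z\subset M$, where $0<\mu\le1$. The balls $B_z:=B(z,\mu/2)$, $z\in Z$, are disjoint and have volume comparable to $\mu^n$. Counting points in balls gives, on $\ell^2(Z)$,
\begin{equation}\label{eq:triv}
\norm{1_{d\le R}}\le C\mu^{-n}e^{(n-1)R}.
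\end{equation}
Next, let $k$ be a nonnegative matrix on $Z$ and $G$ a nonnegative kernel on $M$. Testing $G$ on functions that are constant on each $B_z$ and vanish elsewhere, we obtain
\begin{equation}\label{eq:test}
G\ge k(z,z')\text{ on each }B_z\times B_{z'}\quad\Longrightarrow\quad\norm{k}\le C\mu^{-n}\norm{G}.
\end{equation}

\section{The heat kernel and calibrated pairs}

Let $p_t$ be the kernel of $e^{t\Delta}$. We shall use the weighted estimate of Davies \cite{Davies}: if $\varphi:M\to\R$ is $\alpha$-Lipschitz, then
\begin{equation}\label{eq:davies}
\big\lVert e^{\varphi(x)-\varphi(y)}p_t(x,y)\big\rVert\le e^{\alpha^2t}.
\end{equation}
The case of an unbounded $\varphi$ follows from the bounded case by truncation and Fatou's lemma.

The link between $p_t$ and $J^{-1/2}$ is classical, see for instance Elworthy and Truman \cite{ET}. Lemma \ref{lem:poly} allows us to use it at distance $T$ with a time that is only polynomially small in $T$.

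\begin{lem}\label{lem:heat}
Let $T$ be large and $t:=T\delta$. If $d(x,y)\le2T$, then
$$
p_t(x,y)\ge\tfrac14(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}J(x,y)^{-1/2}.
$$
\end{lem}

\begin{proof}
Fix $x$ and set $q_s:=(4\pi s)^{-n/2}e^{-d_x^2/4s}J(x,\cdot)^{-1/2}$. In polar coordinates one finds $(\del_s-\Delta)q_s=-Wq_s$, where $W:=J^{1/2}\Delta_yJ^{-1/2}$. By \eqref{eq:N}, $|W|\le1/t$ on $B(x,5T)$.

Let $\chi$ be a radial function with values in $[0,1]$, equal to $1$ on $B(x,4T)$, supported in $B(x,5T)$, and such that $|\nabla\chi|+|\Delta\chi|\le C$. For $0<s\le t$, the function $u_s:=\chi e^{-s/t}q_s$ satisfies
\begin{align*}
(\del_s-\Delta)u_s&=-(1/t+W)u_s-e^{-s/t}\big(2\langle\nabla\chi,\nabla q_s\rangle+q_s\Delta\chi\big)\\
&\le CT^{N}s^{-n/2-1}e^{-4T^2/s}.
\end{align*}
The last expression increases with $s$ on $]0,t]$. Moreover $u_s$ tends to the Dirac mass at $x$ as $s\to0$, and $\int p_s(y,\cdot)\le1$. Duhamel's formula therefore gives
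$$
p_t(x,y)\ge u_t(y)-CT^Nt^{-n/2}e^{-4T^2/t}.
$$
If $d(x,y)\le2T$, then $u_t(y)=e^{-1}q_t(y)$ and $q_t(y)\ge(4\pi t)^{-n/2}e^{-T^2/t-(n-1)T}$. Since $t\le1$, the error term is at most $q_t(y)/10$ for $T$ large.
\end{proof}

\begin{defn}
Let $Q\subset M$. A map $F:Q\to\R^n$ is \emph{$\eps$-short} if $|F(z)-F(z')|\le d(z,z')+\eps$ for all $z,z'\in Q$. A pair $(z,z')\in Q\times Q$ is \emph{$\eps$-calibrated} by $F$ if $|F(z)-F(z')|\ge d(z,z')-\eps$.
\end{defn}

\begin{prop}\label{prop:calib}
Let $T$ be large, $0<\mu\le\delta$, $Q$ a finite $\mu$-separated set, and $F:Q\to\R^n$ a $\delta$-short map. Set $k_F(z,z'):=J(z,z')^{-1/2}$ if $d(z,z')\le T$ and $(z,z')$ is $\delta$-calibrated by $F$, and $k_F(z,z'):=0$ otherwise. Then $\norm{k_F}\le C\mu^{-2n}$.
\end{prop}

\begin{proof}
Let $t:=T\delta$. For $\eta\in\R^n$ with $|\eta|\le1/\delta$, the function
$$
\varphi_\eta(x):=\min_{z\in Q}\big(\langle\eta,F(z)\rangle+|\eta|\,d(x,z)\big)
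$$
is $|\eta|$-Lipschitz on $M$. Since $F$ is $\delta$-short, $|\varphi_\eta-\langle\eta,F(z)\rangle|\le2$ on $B_z$. By \eqref{eq:davies}, the kernel
$$
G(x,y):=p_t(x,y)\int_{|\eta|\le1/\delta}e^{\varphi_\eta(x)-\varphi_\eta(y)-t|\eta|^2}\,d\eta
$$
has norm at most $C\delta^{-n}$.

Suppose that $k_F(z,z')\neq0$. Let $v:=F(z)-F(z')$ and $(x,y)\in B_z\times B_{z'}$. We have
$$
\langle\eta,v\rangle-t|\eta|^2=|v|^2/4t-t\,|\eta-v/2t|^2 .
$$
As $|v|\le T+\delta$ and $1/\delta=T/t$, the domain of integration contains the unit ball centered at $v/2t$. Hence $G(x,y)\ge c\,e^{|v|^2/4t}p_t(x,y)$. By calibration, $d(x,y)\le|v|+2\delta$, so that $d(x,y)^2-|v|^2\le8T\delta=8t$. Lemma \ref{lem:heat} and \eqref{eq:stable} now yield $G(x,y)\ge c\,k_F(z,z')$, and we conclude with \eqref{eq:test}.
\end{proof}

\section{Random maps into Euclidean space}

\subsection{Random partitions}

The next lemma is a quantitative form of Yu's property A. For cocompact Hadamard spaces, property A is proved in \cite{Iso}.

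\begin{lem}\label{lem:part}
Let $Z\subset M$ be finite and $\rho\ge2$. There is a random partition of $Z$ into sets of diameter at most $\rho$ which separates any two points $x,y\in Z$ with probability at most $C\,d(x,y)/\sqrt\rho$.
\end{lem}

\begin{proof}
Fix $o\in M$ and an integer $K$ such that $Z\subset B(o,K/2)$. Set $R_k:=(\rho+K-k)/2$ for $0\le k\le K$. Let $\phi\ge0$ be a smooth radial function on $\R^n$, supported in the ball of radius $1/4$, with $\int\phi^2=1$.

To each $x\in Z$ we attach a Markov chain $w_0=o,w_1,\dots,w_K$. Given $w_k$, we set $w_{k+1}:=\exp_{w_k}\xi$, where $\xi\in T_{w_k}M$ has density $\phi^2\big(\xi-R_k^{-1}\Log_{w_k}x\big)$. Suppose that $d(w_k,x)\le R_k$. Then the vector $R_k^{-1}\Log_{w_k}x$ has length at most $1$, and its exponential is within $R_k-1$ of $x$. The noise moves this point by at most $1/2$, so $d(w_{k+1},x)\le R_{k+1}$. Therefore the law $\mathsf P_x$ of $w_K$ is carried by the closed ball of center $x$ and radius $\rho/2$.

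We have $\int\phi(\xi-v)\phi(\xi-v')\,d\xi\ge1-C|v-v'|^2$, and $\Log_w$ is $1$-Lipschitz. So, from any point $w$, the $k$-th transition laws attached to $x$ and $y$ have Hellinger affinity at least $1-C\,d(x,y)^2R_k^{-2}$. Integrating successively in $w_K,\dots,w_1$, we see that the laws of the two chains have affinity at least
$$
1-C\,d(x,y)^2\sum_kR_k^{-2}\ge1-C'd(x,y)^2/\rho .
$$
By the Cauchy--Schwarz inequality, $\norm{\mathsf P_x-\mathsf P_y}_1\le C\,d(x,y)/\sqrt\rho$.

We couple the measures $\mathsf P_x$ by the method of Kleinberg and Tardos \cite{KT}. Let $\mathsf P:=\sum_{x\in Z}\mathsf P_x$ and $h_x:=d\mathsf P_x/d\mathsf P\le1$. Draw independent pairs $(v_i,u_i)_{i\ge1}$, with law the product of $\mathsf P/|Z|$ and the uniform law on $[0,1]$. Let $i(x)$ be the first index such that $u_i<h_x(v_i)$, and partition $Z$ according to $i(x)$. The point $v_{i(x)}$ has law $\mathsf P_x$, so almost surely each part has diameter at most $\rho$. The probability that $i(x)\ne i(y)$ is
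$$
\int|h_x-h_y|\,d\mathsf P\Big/\int\max\{h_x,h_y\}\,d\mathsf P\ \le\ \norm{\mathsf P_x-\mathsf P_y}_1 .\qedhere
$$
\end{proof}

\subsection{Almost affine coordinates}

We shall push a set a long way towards a distant point, which creates an almost Euclidean factor, and then start again at a smaller scale. This is a quantitative counterpart of the arguments used for amenable actions by Adams and Ballmann \cite{AB} and by Caprace and Lytchak \cite{CL}. The function $D$ below appears, for exactly affine maps, in Lytchak and Schroeder \cite{LS}.

\begin{defn}
Let $\Omega\subset M$ be convex and $0\le j\le n$. A \emph{$j$-frame with error $\eps$} on $\Omega$ consists of a map $\beta:\Omega\to\R^j$ and of linear maps $E_z:T_zM\to\R^j$, $z\in\Omega$, such that $E_zE_z^*=I$ and
\begin{equation}\label{eq:frame}
|\beta(y)-\beta(z)-E_z\Log_zy|\le\eps\qquad\text{for all } y,z\in\Omega .
\end{equation}
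No continuity is required. We set $D(x,y):=d(x,y)^2-|\beta(x)-\beta(y)|^2$.
\end{defn}

We regard $\R^j$ as a subspace of $\R^n$. The map $\beta$ is $\eps$-short. If $j=n$, every pair is $\eps$-calibrated by $\beta$.

\begin{lem}\label{lem:stop}
Suppose that $\Omega$ has diameter at most $2\rho$, where $\rho\ge1$, and that $\eps\le1/\rho$. Then $D(x,y)\le2D(x,o)+2D(y,o)+48$ for all $x,y,o\in\Omega$.
\end{lem}

\begin{proof}
Let $w$ be the midpoint of $x$ and $y$, and $v:=\frac12(\beta(x)+\beta(y))-\beta(o)$. Since $\Log_wx+\Log_wy=0$, the inequality \eqref{eq:frame} at $w$ gives $|v|\le d(w,o)+2\eps$. Thus $|v|^2\le d(w,o)^2+12$. On the other hand
$$
|v|^2=\tfrac12|\beta(x)-\beta(o)|^2+\tfrac12|\beta(y)-\beta(o)|^2-\tfrac14|\beta(x)-\beta(y)|^2,
$$
and the result follows from \eqref{eq:CN}.
\end{proof}

For $o\in M$ and $L>0$, let $\pi_{o,L}:M\to M$ be the map that moves $x$ towards $o$, along their geodesic, by the distance $\min\{L,d(x,o)\}$. It is $1$-Lipschitz, because the length of a Jacobi field vanishing at $o$ increases along each ray from $o$.

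\begin{lem}\label{lem:push}
There are absolute constants $c_0,C_0>0$ with the following property. Let $\Omega$ carry a $j$-frame with error $\eps\le1$. Let $\rho\ge1$, $0<\sg\le1$ and $L\ge\rho/(c_0\sg^2)$. Let $o\in\Omega$, and let $S\subset\Omega$ have diameter at most $\rho$. Suppose that some $p\in S$ satisfies
$$
D(p,o)\ge16L^2\qquad\text{and}\qquad D(p,o)\ge\sg^2d(p,o)^2 .
$$
Then $\pi_{o,L}(S)$ lies in a convex set $\Omega'$ of diameter at most $2\rho$ that carries a $(j+1)$-frame with error $C_0\,\sg^{-2}(\eps+\rho^2L^{-1/2})$.
\end{lem}

\begin{proof}
We take $c_0\le1/4$, so that $L\ge4\rho$. Write $\pi:=\pi_{o,L}$, $q:=\pi(p)$ and $u_z:=\nabla d_o(z)$. We have $d_o(p)\ge4L$, hence $d_o\ge3L$ on $S$ and at $q$.

\emph{The set $\Omega'$.} The function $\psi:=d_o+d_p-d(o,p)$ is convex and nonnegative. Let $x\in S$ and $z:=\pi(x)$. Then $\Log_zx=Lu_z$, so $|\Log_zp-Lu_z|\le\rho$. Moreover
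$$
d(o,p)\ge\langle\Log_zp-\Log_zo,u_z\rangle=\langle\Log_zp,u_z\rangle+d_o(z).
$$
It follows that $\psi(z)\le|\Log_zp|-\langle\Log_zp,u_z\rangle\le\rho^2/L$. Therefore $\pi(S)$ is contained in the convex set
$$
\Omega':=\{z\in\Omega\ :\ d(z,q)\le\rho,\ \ \psi(z)\le\rho^2/L\}.
$$

\emph{The function $d_o$ is almost affine on $\Omega'$.} On $B(q,\rho+1)$ both $d_o$ and $d_p$ exceed $1$, so $\Hess\psi\le3$ there. For $z\in\Omega'$, the value of $\psi$ at $\exp_z(-\frac13\nabla\psi(z))$ is thus at most $\psi(z)-\frac16|\nabla\psi(z)|^2$. Since $\psi\ge0$, we get $|\nabla\psi(z)|^2\le6\rho^2/L$. By the convexity of $d_o$ and $d_p$, for $y,z\in\Omega'$,
\begin{equation}\label{eq:aff}
\begin{split}
0&\le d_o(y)-d_o(z)-\langle u_z,\Log_zy\rangle\\
&\le\psi(y)-\psi(z)-\langle\nabla\psi(z),\Log_zy\rangle\le6\rho^2L^{-1/2}.
\end{split}
\end{equation}

\emph{The direction $u_z$ is new.} Let $v:=E_qu_q$, so that $|v|\le1$. By \eqref{eq:frame} at $q$,
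$$
|\beta(q)-\beta(o)-d_o(q)\,v|\le\eps,\qquad|\beta(p)-\beta(q)-Lv|\le\eps .
$$
Adding these, $|\beta(p)-\beta(o)-d_o(p)\,v|\le2\eps$. Hence $\tau:=(1-|v|^2)^{1/2}$ satisfies $\tau^2\ge\sg^2-C/L\ge\sg^2/2$, if $c_0$ is small.

Let $z\in\Omega'$. Since $d(z,q)\le\rho$, we have $|\beta(z)-\beta(o)-d_o(z)\,v|\le4\rho$. By \eqref{eq:frame} at $z$, we also have $|\beta(z)-\beta(o)-d_o(z)E_zu_z|\le\eps$. Thus $|E_zu_z-v|\le C\rho/L$. The vector $u_z-E_z^*E_zu_z$ lies in $\ker E_z$, and its squared length differs from $\tau^2$ by at most $C\rho/L$. If $c_0$ is small it is nonzero, and the unit vector $e_z$ in its direction satisfies
\begin{equation}\label{eq:ez}
|e_z-\tau^{-1}(u_z-E_z^*v)|\le C\sg^{-2}\rho/L .
\end{equation}

We add to $\beta$ the coordinate $\tau^{-1}(d_o-\langle v,\beta\rangle)$, and to $E_z$ the row $\langle e_z,\cdot\rangle$. The rows remain orthonormal. The bound on the error follows from \eqref{eq:frame}, \eqref{eq:aff} and \eqref{eq:ez}, since $|\Log_zy|\le2\rho$ for $y,z\in\Omega'$.
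\end{proof}

\subsection{The flattening construction}

\begin{defn}
An \emph{$\eps$-flattening} of a finite set $Z\subset M$ is a partition of $Z$ together with a map $F:Z\to\R^n$ which is $\eps$-short on each part. We set
$$
\loss(z,z'):=\big(d(z,z')-|F(z)-F(z')|\big)_+
$$
if $z$ and $z'$ lie in the same part, and $\loss(z,z'):=1$ otherwise. The \emph{steps} of a sequence $\mathbf z=(z_0,\dots,z_m)$ are the pairs $(z_i,z_{i+1})$. Its \emph{defect} is
$$
\dft(\mathbf z):=\sum_{i<m}d(z_i,z_{i+1})-d(z_0,z_m).
$$
\end{defn}

\begin{prop}\label{prop:flat}
Let $A:=2\cdot20^n$ and let $P$ be large. Every finite set $Z\subset M$ has a random $P^{-1}$-flattening such that, for every sequence $\mathbf z=(z_0,\dots,z_m)$ in $Z$ whose steps have length at most $P$,
$$
\E\sum_{i<m}\loss(z_i,z_{i+1})\le C\big(\dft(\mathbf z)+m/P+P^A\big).
$$
\end{prop}

\begin{proof}
We use the scales
$$
\ell_n:=P^2,\qquad\ell_j:=\ell_{j+1}^{20},\qquad\rho_j:=\ell_j^2,\qquad L_j:=\ell_j/P^2,
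$$
so that $\ell_0=P^A$. For each $0\le j\le n$ we draw a partition $\mathcal P_j$ of $Z$ from Lemma \ref{lem:part} with $\rho=\rho_j$, and a uniformly translated cubic grid $\mathcal G_j$ of side $\ell_j$ in $\R^j$. All these choices are independent.

\smallskip
\emph{Construction.} We define nested subsets of $Z$, called active sets. An active set $Q$ of level $j$ comes with:
\begin{itemize}
\item a convex set $\Omega$ of diameter at most $2\rho_j$;
\item a $j$-frame $(\beta,E)$ on $\Omega$ with error $1/\rho_j$;
\item a $1$-Lipschitz map $\Phi:Q\to\Omega$ such that $\beta\Phi(Q)$ has diameter at most $\sqrt n\,\ell_j$.
\end{itemize}
The active sets of level $0$ are the parts of $\mathcal P_0$, with $\Omega$ a ball and $\Phi$ the inclusion. An active set of level $n$ is declared final, with $F:=\beta\Phi$.

Let $Q$ be active of level $j<n$. We choose $o\in\Phi(Q)$ by a fixed rule and write $\pi:=\pi_{o,L_j}$. Let $Q'$ be a part of the restriction of $\mathcal P_{j+1}$ to $Q$. If $D(\Phi(z),o)\le16L_j^2$ for all $z\in Q'$, we declare $Q'$ final, with $F:=\beta\Phi$.

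Otherwise some $p\in\Phi(Q')$ has $D(p,o)>16L_j^2$. Since $|\beta(p)-\beta(o)|^2\le n\ell_j^2$, Lemma \ref{lem:push} applies, for $P$ large, with $S=\Phi(Q')$, $\rho=\rho_{j+1}$, $L=L_j$ and $\sg^{-2}=nP^4$. We obtain a convex set with a $(j+1)$-frame $(\beta',E')$. Its error, multiplied by $\rho_{j+1}$, is at most
$$
C_0\,nP^4\big(\ell_{j+1}^{-38}+P\ell_{j+1}^{-4}\big)\le CP^{-3}\le1 .
$$
We subdivide $Q'$ according to the cube of $\mathcal G_{j+1}$ that contains $\beta'\pi\Phi(z)$. The resulting sets are active of level $j+1$, with the map $\pi\Phi$.

The final sets form a partition of $Z$, and $F$ is $P^{-1}$-short on each of them.

\smallskip
\emph{Cuts and runs.} Fix the sequence $\mathbf z$. A step is \emph{cut at level $j$} if its ends lie in the same active set of level $j-1$ (there is no condition if $j=0$) and are then separated by $\mathcal P_j$ or by $\mathcal G_j$. This has probability at most $CP/\ell_j$, by Lemma \ref{lem:part} for $\mathcal P_j$, and because the coordinates are $1$-short for $\mathcal G_j$. The steps whose ends lie in different final sets are all cut at some level. They contribute at most $CmP/\ell_n=Cm/P$ to the expected loss.

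A \emph{run of level $j$} is a maximal interval $[a,b]$ of indices whose points lie in one active set of level $j$. It begins at $0$ or just after a step cut at some level $\le j$. Thus the number $X_j$ of these runs satisfies $\E X_j\le1+CmP/\ell_j$, and
\begin{equation}\label{eq:runs}
\E(L_jX_j)\le P^A+Cm/P .
\end{equation}

\emph{Defects.} For a $1$-Lipschitz map $\Phi$ defined at $z_a,\dots,z_b$, set
$$
\dft_\Phi[a,b]:=\sum_{a\le i<b}d(z_i,z_{i+1})-d(\Phi z_a,\Phi z_b)\ge0 .
$$
By the triangle inequality, the sum of these quantities over disjoint subintervals of $[a,b]$ is at most $\dft_\Phi[a,b]$. Let $Y_j$ be the sum of $\dft_\Phi[a,b]$ over the runs of level $j$, each taken with the map of its active set. Then $Y_0\le\dft(\mathbf z)$. All the runs of level $j+1$ inside a given run $[a,b]$ of level $j$ use the same map $\pi\Phi$. As $\pi$ moves points by at most $L_j$, we have $\dft_{\pi\Phi}[a,b]\le\dft_\Phi[a,b]+2L_j$. Hence
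\begin{equation}\label{eq:defects}
Y_{j+1}\le Y_j+2L_jX_j .
\end{equation}

\emph{Loss inside the final sets.} Let $[a,b]$ be a run of level $j<n$, in the active set $Q$. Consider the steps of this run that lie in one of the final sets $Q'$ obtained directly from $Q$. If there are any, they belong to $[a',b']$, where $a'$ and $b'$ are the first and last indices of the run with $D(\Phi z_i,o)\le16L_j^2$. By Lemma \ref{lem:stop},
$$
|\beta\Phi z_{a'}-\beta\Phi z_{b'}|\ge d(\Phi z_{a'},\Phi z_{b'})-11L_j .
$$
Since $\beta\Phi$ is $P^{-1}$-short on $Q$, the total loss of these steps is at most
$$
\sum_{a'\le i<b'}\big(d(z_i,z_{i+1})-|\beta\Phi z_i-\beta\Phi z_{i+1}|+P^{-1}\big)\le\dft_\Phi[a,b]+11L_j+(b-a)/P .
$$
In a run of level $n$, every pair of points of $\Omega$ is $P^{-1}$-calibrated by $\beta$. The loss of such a run is therefore at most $\dft_\Phi[a,b]+(b-a)/P$.

Altogether, the loss inside the final sets is at most $\sum_{j\le n}(Y_j+11L_jX_j+m/P)$. We conclude with \eqref{eq:runs} and \eqref{eq:defects}.
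\end{proof}

\section{The Kunze--Stein estimate}

\begin{thm}\label{thm:main}
Let $K_r$ be the operator on $L^2(M)$ with kernel $J^{-1/2}\,1_{d\le r}$.

\noindent(i) There is $\ka\in\,]0,1[$, depending only on $n$, such that $\norm{K_r}\le\exp(Cr^\ka)$ for all $r\ge1$.

\noindent(ii) If the sectional curvature is at most $-b^2<0$, then $\norm{K_r}\le Cr^C$ for all $r\ge1$.
\end{thm}

\begin{proof}
For bounded $r$ the Schur test is enough, so we take $r$ large. Let $f,g\ge0$ have compact support and $L^2$-norm $1$. We have to bound
$$
I:=\iint_{d(x,y)\le r}J(x,y)^{-1/2}f(x)g(y)\,dx\,dy .
$$
Given $\mu\le\delta$, let $Z$ be a maximal $\mu$-separated subset of a closed ball that contains both supports. We partition this ball into Borel cells $V_z\subset B(z,\mu)$, $z\in Z$. The vectors $\tilde f(z):=\int_{V_z}f$ and $\tilde g(z):=\int_{V_z}g$ have norm at most $C$ in $\ell^2(Z)$.

\smallskip
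$(i)$ Define $T$ and $P$ by
$$
P=T^{N+2},\qquad r=TP^{A+1}.
$$
Thus $T=r^\alpha$, where $\alpha>0$ depends only on $n$. Let $\mu:=1/P$ and $m:=\lceil r/(T-1)\rceil$, so that $P^{A+1}\le m\le2r/T$. Let $k$ be the matrix $J^{-1/2}1_{d\le T}$ on $Z$.

To a pair $(x,y)$ that contributes to $I$ we attach the sequence $\mathbf z=(z_0,\dots,z_m)$ defined by $\ga_{xy}(i/m)\in V_{z_i}$. Its steps have length at most $T$, and $\dft(\mathbf z)\le4m/P$. By Lemma \ref{lem:J} $(ii)$ and \eqref{eq:stable},
\begin{equation}\label{eq:chain}
J(x,y)^{-1/2}\le2^m\prod_{i<m}k(z_i,z_{i+1}).
\end{equation}

Take the random flattening of Proposition \ref{prop:flat}, and call a step bad if its loss exceeds $\delta$. For each $(x,y)$, the expected number of bad steps is at most $Cm/(P\delta)=Cm/T^2$. So, with probability at least $1/2$, there are at most $m/T$ of them. By Fubini's theorem we can fix a flattening for which the pairs $(x,y)$ with at most $m/T$ bad steps contribute at least $I/2$ to the integral.

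Let $k'$ be the restriction of $k$ to the steps that are not bad. It is block diagonal for the partition, and each block is a matrix $k_F$ as in Proposition \ref{prop:calib}. Hence $\norm{k'}\le CP^{2n}$. By \eqref{eq:triv}, the matrix
$$
k'':=k'+e^{-nT}k
$$
also has norm at most $CP^{2n}$. For a sequence with at most $m/T$ bad steps,
$$
\prod_{i<m}k(z_i,z_{i+1})\le e^{nm}\prod_{i<m}k''(z_i,z_{i+1}).
$$
The pairs $(x,y)$ with a given sequence $\mathbf z$ lie in $V_{z_0}\times V_{z_m}$. Using \eqref{eq:chain} and summing over all sequences, we obtain
$$
I/2\le(2e^n)^m\,\big\langle\tilde f,(k'')^m\tilde g\big\rangle\le(CP^{2n})^m\le\exp\big(Cr^{1-\alpha}\log r\big).
$$
This proves $(i)$, with $\ka:=1-\alpha/2$.

\smallskip
$(ii)$ Here one function is enough. Let $T:=r+1$, $\mu:=\delta/8$ and $F:=d_o$, for a fixed point $o$. Along a unit speed segment from $x$ to $y$, the function $F$ is convex, and $F''\ge b(1-F'^2)$ away from $o$. Let $t_0$ be a point where it is minimal on the segment. Then $|F'(t)|\ge\tanh(b|t-t_0|)\ge1-2e^{-2b|t-t_0|}$.

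Define $w$ by $e^{-2bw}=b\delta/2$, so that $w\le C\log r$. We cut the segment into three consecutive, possibly trivial, pieces, the middle one being $\{|t-t_0|\le w\}$. The endpoints of each outer piece are $(\delta/2)$-calibrated by $F$. The corresponding points of $Z$ are then $\delta$-calibrated. As in \eqref{eq:chain},
$$
I\le8\,\big\langle\tilde f,\,k_F\circ1_{d\le2w+1}\circ k_F\,\tilde g\big\rangle .
$$
By Proposition \ref{prop:calib} and \eqref{eq:triv}, each of the three matrices has norm at most $Cr^C$.
\end{proof}

\begin{cly}\label{cly:Lp}
Let $1<p<\infty$ and $\nu_p:=\max\{1/p,1-1/p\}$. The bounds of Theorem \ref{thm:main} also hold for the norm of $J^{-\nu_p}1_{d\le r}$ on $L^p(M)$.
\end{cly}

\begin{proof}
The kernel is symmetric, so we may suppose $p\le2$. Let $p'$ be the conjugate exponent and $\vartheta:=2/p'$. For $f,g\ge0$, H\"older's inequality on $\{d\le r\}$ gives
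$$
\iint J^{-1/p}f(x)g(y)\le\Big(\iint J^{-1}f(x)^p\Big)^{1-\vartheta}\Big(\iint J^{-1/2}f(x)^{p/2}g(y)^{p'/2}\Big)^{\vartheta}.
$$
By the definition of $J$, the first integral on the right equals $Cr^n\norm{f}_p^p$. The second one is bounded by Theorem \ref{thm:main}.
\end{proof}

\section{Symbol calculus of pseudodifferential operators}

\subsection{Symbols and kernels}

For a function on $T^*M$ or $TM$, we denote by $\nabla$ the horizontal covariant derivative, and by $\del_\theta$ or $\del_\xi$ the derivative along the fibers. These derivatives commute.

\begin{defn}
Let $m\in\R$ and $s\ge1$. The space $S^m$ consists of the functions $a\in C^\infty(T^*M)$ such that $|\nabla^j\del_\theta^la|\le C_{j,l}\jb{\theta}^{m-l}$ for all $j,l\in\N$. Its subspace $G^m_s$ is defined by the following condition: for all $j,l\in\N$ there is $B>0$ such that
$$
|\nabla^j\del_\theta^{l+k}a|\le B^{k+1}\,k!^s\,\jb{\theta}^{m-l}\qquad\text{for all }k\in\N .
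$$
\end{defn}

No Gevrey regularity is asked in the base variable, or of the metric. For $s>1$, the space $G^0_s$ contains cut-off functions in $\theta$.

Let $\la\in[0,1]$ and $\nu\in\R$. The map
$$
\Phi_\la(z,\xi):=\big(\exp_z(\la\xi),\exp_z(-(1-\la)\xi)\big)
$$
is a diffeomorphism from $TM$ onto $M\times M$, with inverse $(x,y)\mapsto-\ga'_{xy}(\la)$. The kernel \eqref{eq:op} is $J^{-\nu}\,\check a\circ\Phi_\la^{-1}$, where $\check a$ is the inverse Fourier transform of $a$ along the fibers. It defines an operator $\Op_{\la,\nu}(a)$ on $C_c^\infty(M)$. The geodesic flow preserves the Liouville measure, so $dx\,dy=J\,dz\,d\xi$. This is why $\nu=\frac12$ is the unitary normalization.

We recall the uniform calculus on manifolds of bounded geometry (Kordyukov \cite{Kordyukov}, Shubin \cite{Shubin}). An operator has propagation at most $R$ if its kernel is supported in $\{d\le R\}$. Let $U^m$ be the space of pseudodifferential operators of order $m$ and finite propagation whose symbols in normal charts of radius $1$ satisfy uniform estimates, and whose kernels have bounded derivatives on each set $\{d\ge\eps\}$. These spaces form a filtered $*$-algebra, in which uniformly elliptic operators have parametrices. The elements of $U^m$ are bounded from the Sobolev space $H^t$ to $H^{t-m}$, and those of $U^0$ are bounded on $L^p$ for $1<p<\infty$.

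The usual change of phase function, whose constants are uniform in bounded geometry, gives for any $\la$ and $\nu$
\begin{equation}\label{eq:U}
U^m=\{\Op_{\la,\nu}(a)\ :\ a\in S^m,\ \check a\text{ is supported in }\{|\xi|\le R\}\text{ for some }R\}.
\end{equation}
Multiplying $\check a$ by a smooth radial cut-off preserves $S^m$. So $\Op_{\la,\nu}(a)$ is the sum of an element of $U^m$ and of a kernel supported in $\{d\ge1\}$. We now estimate the latter.

\begin{lem}\label{lem:kernel}
Let $a\in S^m$, let $K$ be the kernel of $\Op_{\la,\nu}(a)$, and let $j\in\N$. On $\{d\ge1\}$ we have $|\nabla^jK|\le C_{j,q}\,J^{-\nu}d^{-q}$ for every $q$. If $a\in G^m_s$, then $|\nabla^jK|\le C_j\,J^{-\nu}\exp(-c_jd^{1/s})$ there, with $c_j>0$.
\end{lem}

\begin{proof}
Let $a\in G^m_s$ and $i,j\in\N$, and fix an integer $l>|m|+i+n$. The Fourier transform commutes with $\nabla$. Integrating by parts $k+l$ times in the direction of $\xi$, and using the Leibniz rule, we get
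$$
|\xi|^{k+l}\,|\nabla^j\del_\xi^i\check a|\le B^{k+1}k!^s\int_{\R^n}\jb{\theta}^{m+i-l}\,d\theta\qquad\text{for all }k\in\N,
$$
with $B$ independent of $k$. Optimizing in $k$ gives $|\nabla^j\del_\xi^i\check a|\le C\exp(-c|\xi|^{1/s})$ for $|\xi|\ge1$. If $a\in S^m$, the same argument gives a decay faster than any power.

It remains to differentiate $K$ along geodesics of $M\times M$. In the notation of Lemma \ref{lem:poly}, $K=J^{-\nu}\,\check a(-V(\sg,\la))$ and $|V|=d$. By that lemma, the chain rule produces only polynomial factors in $d$.
\end{proof}

\subsection{$L^p$-continuity}

\begin{thm}\label{thm:Lp}
Let $\la\in[0,1]$ and $1<p<\infty$.

\noindent(i) If $\nu\ge\nu_p$, $1\le s<1/\ka$ and $a\in G^0_s$, then $\Op_{\la,\nu}(a)$ extends to a bounded operator on $L^p(M)$. In particular, the unitary Weyl quantization $\Op_{1/2,1/2}(a)$ is bounded on $L^2(M)$.

\noindent(ii) If the sectional curvature is at most $-b^2<0$, the same holds for all $\nu\ge\nu_p$ and all $a\in S^0$.

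\noindent(iii) Suppose that $\Ric\le-b^2<0$. If $\nu>\nu_p$, then $\Op_{\la,\nu}(a)$ is bounded on $L^p(M)$ for all $a\in S^0$. If $\nu<\nu_p$ and $s>1$, it is unbounded for some $a\in\bigcap_mG^m_s$.
\end{thm}

\begin{proof}
The part of the operator that belongs to $U^0$ is bounded. We split the rest of the kernel along the shells $r-1\le d<r$, for $r=2,3,\dots$, and apply Lemma \ref{lem:kernel} and Corollary \ref{cly:Lp} to each shell. Recall that $J\ge1$.

In case $(i)$, the norms of the pieces are at most $C\exp(-cr^{1/s}+Cr^\ka)$. In case $(ii)$ they are at most $C_qr^{C-q}$ for every $q$. In the first case of $(iii)$, Lemma \ref{lem:J} $(iii)$ gives $J^{-\nu}\le Ce^{-cd}J^{-\nu_p}$, so the norms are at most $C\exp(-cr+Cr^\ka)$. The three series converge.

Now suppose that $\Ric\le-b^2$ and $\nu<\nu_p$. Define $a$ by $\check a(z,\xi):=\exp(-\jb{\xi}^{1/s})$. We have $\nabla a=0$, $|\del_\xi^l\check a|\le C_l\,\check a$ and $\int\jb{\xi}^k\check a\,d\xi\le B^{k+1}k!^s$. Hence $a\in G^m_s$ for every $m$.

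The kernel $K=J^{-\nu}\exp(-\jb{d}^{1/s})$ is positive and symmetric, so we may suppose $p\le2$, and then $\nu p<1$. Let $f$ be the characteristic function of a ball $B(o,1)$. For $r=d(x,o)$ large, \eqref{eq:stable} gives
$$
Kf(x)\ge c\,r^{-nN}\exp(-r^{1/s})\,J(o,x)^{-\nu}.
$$
In normal coordinates at $o$, the integral of $(Kf)^p$ therefore contains the factor $J^{1-\nu p}$, which grows exponentially. Thus $Kf\notin L^p$.
\end{proof}

\subsection{Composition and inverses}

\begin{defn}
An operator $X$ is \emph{residual} if, for every $k\in\N$, it is bounded from $H^{-k}$ to $H^k$ and its distance, in that operator norm, to the operators of propagation at most $R$ is $O(R^{-q})$ for every $q$. We write $\RR$ for the space of residual operators, and $\Psi^m:=U^m+\RR$.
\end{defn}

These spaces are invariant under isometries and do not refer to $\la$ or $\nu$.

\begin{thm}\label{thm:calc}
Let $\la\in[0,1]$, $\nu\ge\frac12$ and $1\le s<1/\ka$.

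\noindent(i) We have $\Psi^m=\Op_{\la,\nu}(G^m_s)+\RR$. If the sectional curvature is at most $-b^2<0$, then also $\Psi^m=\Op_{\la,\nu}(S^m)+\RR$.

\noindent(ii) The spaces $\Psi^m$ form a filtered $*$-algebra in which $\RR$ is an ideal, and their elements are bounded from $H^t$ to $H^{t-m}$. In particular, for $a\in G^m_s$ and $a'\in G^{m'}_s$ there is $a''\in G_s^{m+m'}$ such that $\Op_{\la,\nu}(a)\Op_{\la,\nu}(a')-\Op_{\la,\nu}(a'')\in\RR$.

\noindent(iii) If $X\in\Psi^0$ is uniformly elliptic and invertible on $L^2(M)$, then $X^{-1}\in\Psi^0$.
\end{thm}

\begin{proof}
$(i)$ Let $K$ be the kernel of $\Op_{\la,\nu}(a)$ and let $\chi\in C_c^\infty(\R)$ be equal to $1$ on $[-1,1]$. For $R\ge1$, the kernel $\chi(d^2/R^2)K$ belongs to $U^m$ and has propagation at most $CR$. Apply $(1-\Delta_x)^k(1-\Delta_y)^k$ to $(1-\chi(d^2/R^2))K$. By Lemma \ref{lem:poly}, the result obeys the bounds of Lemma \ref{lem:kernel} uniformly in $R$, and it vanishes for $d<R$. Summing over shells as above, its norm on $L^2$ is $O(R^{-q})$ for every $q$. Hence $(1-\chi(d^2))K\in\RR$, and $\Op_{\la,\nu}(a)\in\Psi^m$.

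Conversely, a symbol $a$ as in \eqref{eq:U} equals its convolution in $\theta$ with a radial Schwartz function $\phi$ whose Fourier transform has compact support. For each $q$ there is $B$ such that $\int\jb{\theta}^q|\del^k\phi|\le B^{k+1}$ for all $k$. Thus $a\in G^m_s$.

\noindent$(ii)$ Propagations add under composition. So $\RR$ is stable under adjoints, under products, and under multiplication by elements of $U^m$. The rest follows from the properties of $U^m$.

\noindent$(iii)$ Let $\mathcal A$ be the $*$-algebra of bounded operators on $L^2$ whose distance to the operators of propagation at most $R$ is $O(R^{-q})$ for every $q$. It contains $\Psi^0$, and $\RR\mathcal A\RR\subset\RR$. Let $Y\in\mathcal A$ have norm less than $1$, and let $Y_R$ be its approximations. The operators $\sum_{k\le R}Y_R^k$ have propagation at most $R^2$ and approximate $(1-Y)^{-1}$ up to $O(R^{-q})$. So $(1-Y)^{-1}\in\mathcal A$. Taking $Y=1-X^*X/\norm{X}^2$, we get $X^{-1}\in\mathcal A$.

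Let $Q\in U^0$ be a parametrix, so that $R_1:=1-QX$ and $R_2:=1-XQ$ are residual. Then $X^{-1}=Q+R_1Q+R_1X^{-1}R_2\in\Psi^0$.
\end{proof}

\section{Examples}

\subsection{The hyperbolic plane}\label{sec:H}

On $\HH$ we have $J=\sinh d/d$. Write the exponential map in the normal chart centered at $z$, and let $x$ be at distance $r$ from $z$. At the vector $\Log_xz$, its derivative in the transverse fiber coordinate has length $(\sinh r/r)^2$. So the geodesic linearization is not polynomially controlled in the sense of \cite{Levy}, and the calculus constructed there on $\HH$ has to use another linearization. Theorems \ref{thm:Lp} and \ref{thm:calc} apply to the geodesic one. On $\HH$, and on every Cartan--Hadamard manifold of bounded geometry and pinched negative curvature, $\Op_{\la,\nu}(S^0)$ consists of bounded operators on $L^p$ if and only if $\nu\ge\nu_p$.

\subsection{Spherical means}

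Let $M_rf(x)$ be the average of $f(\exp_x(rv))$ over the unit vectors $v\in T_xM$. Up to a constant, $\langle M_rf,g\rangle$ is the correlation of $f$ and $g$ under the geodesic flow at time $r$. Set $J_r:=\inf\{J(x,y):d(x,y)=r\}$.

\begin{cly}
For $r\ge1$ we have $\norm{M_r}\le\exp(Cr^\ka)\,J_r^{-1/2}$.
\end{cly}

\begin{proof}
Since $\norm{M_r}\le1$, we may take $r$ large. For $f\ge0$, the value $M_rf(x)$ is at most $CJ_r^{-1/2}$ times the integral of $J(x,\cdot)^{-1/2}f$ over the sphere of center $x$ and radius $r$. Let $Z$ be a maximal $\mu$-separated subset of $M$, with $\mu:=r^{-N}$, and let $V_z\subset B(z,\mu)$ be cells that partition $M$. Spheres are convex, so their intersections with a cell have bounded area. The Schur test on each $V_z\times V_{z'}$, together with \eqref{eq:stable}, gives for $g\ge0$
$$
\langle M_rf,g\rangle\le CJ_r^{-1/2}\sum_{d(z,z')\le r+1}J(z,z')^{-1/2}\norm{g}_{L^2(V_z)}\norm{f}_{L^2(V_{z'})}.
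$$
By \eqref{eq:test}, the matrix in this sum has norm at most $C\mu^{-n}\norm{K_{r+2}}$.
\end{proof}

On real hyperbolic space this gives the exact exponential rate $(n-1)/2$.

\subsection{Discrete groups}

\begin{cly}
Let $\Gamma$ be a discrete group of isometries of $M$ and $o\in M$. For $r\ge1$, the convolution by $g\mapsto J(o,go)^{-1/2}1_{d(o,go)\le r}$ has norm at most $\exp(Cr^\ka)$ on $\ell^2(\Gamma)$, where $C$ depends also on $\Gamma$ and $o$. If $\Gamma$ is amenable, then
$$
\sum_{d(o,go)\le r}J(o,go)^{-1/2}\le\exp(Cr^\ka),
$$
and the critical exponent of $\Gamma$ is at most $(n-1)/2$.
\end{cly}

\begin{proof}
The stabilizer of $o$ is finite, and the orbit is $r^{-N}$-separated for $r$ large. So the first statement follows from \eqref{eq:stable}, \eqref{eq:test} and Theorem \ref{thm:main}. On an amenable group, the convolution by a nonnegative function has norm equal to the sum of that function. The last statement follows from $J\le e^{(n-1)d}$.
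\end{proof}

The value $(n-1)/2$ is attained by parabolic groups of rank $n-1$ in real hyperbolic space.

\section{Conclusion}

We have shown that the square root of the Van Vleck--Morette determinant plays the role of the Harish-Chandra function, for $L^2$-estimates, on every Cartan--Hadamard manifold of bounded geometry. As a result, the unitary geodesic quantization needs no cut-off: it gives bounded operators, and these belong to an invariant calculus that is stable under composition.

One point is left open. We do not know whether $\norm{K_r}$ grows polynomially on every such manifold, as it does on symmetric spaces and in pinched negative curvature. A polynomial bound would remove the Gevrey condition from Theorem \ref{thm:Lp} $(i)$. Our proof loses a power of $T$ on each segment of length $T$, so it cannot give such a bound, and we have not tried to optimize $\ka$.

\end{document}
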